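# The Boolean Lattice has an Order-Preserving Path Missing only Linearly Many Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsner and Trotter conjectured in 1995 that the $n$-cube has a Hamilton path, starting at the empty set, in which no set is followed two or more steps later by one of its subsets. We construct such a path that misses only $O(n)$ of the $2^n$ sets. It follows that the longest $\alpha$-sequence on $n$ elements has length $2^{n-1}+O(n)$, which closes the factor of two between the bounds of Felsner and Trotter. It also follows that $1+\lceil\log_2h\rceil$ colors suffice for the cover graph of an interval order of height $h$, unless $h$ lies within $O(\log h)$ below a power of two. The exact conjecture remains open.

The proof reads a shelling-like ordering of the Boolean lattice in both directions. Gluing one small ordering to its own reverse lets us prescribe the ends of such orderings in every dimension at least twelve. We then run one ordering forwards in one half of the cube and another backwards in the other half, and join them by edges in a single coordinate direction.

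## 1. Introduction

The $n$-cube $Q_n$ is the cover graph of the subsets of $[n]=\{1,\dots,n\}$, and its Hamilton paths are the binary Gray codes; see [Müt23]. For $n\ge2$, no Gray code lists every set after all of its subsets, since a path must sometimes step down. The next best thing is to allow each set one late subset, which must be visited immediately. A path $X_0,X_1,\dots$ in $Q_n$ is *order-preserving* if
$$X_j\not\subseteq X_i\qquad\text{whenever } j\ge i+2 .$$
Writing sets as strings, $\emptyset,1,12,2,23,3,13,123$ is an example in $Q_3$.

Felsner and Trotter [FT95] conjectured that every cube has an order-preserving Hamilton path starting at $\emptyset$. They were led to this question by colorings of interval orders, which they obtained from so-called $\alpha$-sequences of sets. Their lower and upper bounds for the length of these sequences differ by a factor of about two, and the conjecture would show that the upper bound is the truth. We prove that it is the truth up to an additive term that is linear in $n$.

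Our argument has a parallel in Lauff's proof that face lattices of simplicial polytopes are Hamiltonian [Lau26]. There, a shelling with prescribed ends cuts the lattice into Boolean intervals, the reversed shelling gives a second decomposition, and edges in fixed coordinate directions connect the pieces. We too read orderings in both directions, and ours also respect inclusion. Consider the three paths
$$(1,\emptyset),\qquad(12,2,23,3),\qquad(123,13).$$
Each alternates between two consecutive levels, each is order-preserving, and together they cover $Q_3$. We call such a system a *layering*. Read backwards and complemented, a layering is again a layering.

Layerings are easy to construct by induction. The difficulty is that each of their paths ends far from the start of the next one. We overcome this in two steps. First we show that both ends of all the paths can be prescribed almost arbitrarily. Then we use this freedom to keep one chain of sets available, along which we return from the end of each path to the start of the next.

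Section 2 lists the results and Section 3 fixes the terminology. Earlier work is discussed in Section 4. Section 5 contains the proofs, and Section 6 the remaining questions.

## 2. Results

Our main result falls short of the conjecture by a linear number of vertices. The constants have not been optimized.

**Theorem 1 (Order-preserving paths).** *For every $n\ge18$, the cube $Q_n$ has an order-preserving path that starts at $\emptyset$ and misses at most $17n+2^{16}$ sets.*

Let $\alpha(n)$ be the maximum length of an $\alpha$-sequence on $n$ elements; see Section 3.1.

**Corollary 2 ($\alpha$-sequences).** *For every $n\ge18$, we have $\alpha(n)\ge2^{n-1}-9n-2^{15}$. Hence $\alpha(n)=2^{n-1}+O(n)$.*

Felsner and Trotter showed that the cover graph of an interval order of height $h$ may need $1+\lceil\log_2h\rceil$ colors, and that one more color always suffices. We remove this extra color for almost all heights.

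**Corollary 3 (Interval orders).** *If $n\ge18$ and $h\le2^{n-1}-9n-2^{15}$, then the cover graph of every interval order of height $h$ is $n$-colorable.*

The main tool is an exact statement about layerings, which are defined in Section 3.2.

**Theorem 4 (Prescribed ends).** *Let $\sigma$ and $\tau$ be orderings of a set of size $n\ge12$ with $\sigma_n=\tau_1$ and $\sigma_{n-1}\ne\tau_2$. Then there is a layering from $\sigma$ to $\tau$.*

## 3. Preliminaries

We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$. For an ordering $\sigma=(\sigma_1,\dots,\sigma_n)$, let $\sigma[k]=\{\sigma_1,\dots,\sigma_k\}$, and let $\sigma-e$ be the ordering with $e$ deleted.

### 3.1 Interval Orders and $\alpha$-Sequences

An *interval order* is a finite poset whose elements $x$ can be assigned closed intervals $[\ell(x),r(x)]$ such that $x<y$ if and only if $r(x)<\ell(y)$. Its *height* is the maximum number of elements in a chain.

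Nonempty sets $C_1,\dots,C_h\subseteq[n]$ form an *$\alpha$-sequence* of length $h$ if, with $C_0=\emptyset$,
$$C_j\not\subseteq C_{i-1}\cup C_i\qquad\text{for all }1\le i<j\le h .$$

**Theorem 5 (Felsner and Trotter [FT95]).** *Let $n\ge2$.*

(a) *We have $2^{n-2}+\lfloor(n-1)/2\rfloor\le\alpha(n)\le2^{n-1}+\lfloor(n-1)/2\rfloor$.*

(b) *If $h\le\alpha(n)$, then the cover graph of every interval order of height $h$ is $n$-colorable.*

### 3.2 Layerings

Let $V$ be a set of size $n\ge1$. A *layering* $L$ of $V$ consists of paths $L_0,\dots,L_{n-1}$ in the cube on $V$, called *layers*. Each layer has the form
$$L_k=(S_1,T_1,S_2,T_2,\dots,S_r,T_r),\qquad |S_i|=k+1,\quad|T_i|=k,$$
and the following two conditions hold.

- **(L1)** Every subset of $V$ occurs in exactly one layer.
- **(L2)** Within each layer, $T_j\not\subseteq S_i$ whenever $j>i$.

The $S_i$ are the *upper sets* and the $T_i$ are the *lower sets* of $L$. Condition (L2) says that each layer is order-preserving. The pairs $\{T_i,S_i\}$ are one-dimensional Boolean intervals, and as in a shelling, the union of any initial sequence of them is closed under taking subsets.

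By (L1) and induction on $k$, the layer $L_k$ has $\binom{n-1}{k}$ lower sets. In particular, $L_0$ and $L_{n-1}$ consist of two sets each, and $L_1$ and $L_{n-2}$ consist of $2(n-1)$ sets each. The only upper set of size one is the first set of $L_0$.

A layering runs *from $\sigma$ to $\tau$* if every layer $L_k$ starts with $\sigma[k+1]$ and ends with $\tau[k]$. The example in the introduction runs from $(1,2,3)$ to $(3,1,2)$.

## 4. Related Work

**Order-preserving paths.** The conjecture and Theorem 5 are from [FT95]; see also the survey [Müt23]. Biró and Howard [BH09] constructed the part of an order-preserving Hamilton path that covers the first three levels. We know of no earlier result that determines $\alpha(n)$ asymptotically.

**Monotone Gray codes.** Savage and Winkler [SW95] constructed Hamilton paths of the cube that work through the levels from bottom to top, a weaker requirement than being order-preserving. Their recursion joins paths between consecutive levels to a relabeled copy of the paths one level lower. Lemma 7 below is this recursion, adapted to layerings. They link consecutive levels by traversing every second path backwards. This is not available to us, because reversing a single layer can violate (L2).

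**Shellings in both directions.** Our use of an ordering together with its reverse is loosely inspired by Lauff [Lau26], who also prescribes ends and connects Boolean intervals by coordinate edges. In that paper, a theorem of Gregor [Gre09] completes the cycle inside the intervals. Gregor's theorem gives no control over the order of the vertices. The pairs of a layering form an acyclic perfect matching, of the kind that Chari [Cha00] obtains from shellings.

## 5. Proofs

### 5.1 Prescribed Ends

#### 5.1.1 Reversing and Gluing

The *reverse* $L^*$ of a layering $L$ of an $n$-set is defined as follows. To obtain $L^*_k$, read $L_{n-1-k}$ backwards and replace every set by its complement.

**Lemma 6 (Reversal).** *The reverse of a layering is a layering, and complementation exchanges upper and lower sets. If $L$ runs from $\sigma$ to $\tau$, then $L^*$ runs from $(\tau_n,\dots,\tau_1)$ to $(\sigma_n,\dots,\sigma_1)$.*

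*Proof.* The sizes, condition (L1) and the statement about the ends are immediate. Reading backwards reverses the order of the indices and complementation reverses inclusion, so (L2) is preserved. ∎

**Lemma 7 (Gluing).** *Let $L$ and $L'$ be layerings of an $n$-set $V$, and let $e\notin V$. Suppose that, for $1\le k\le n-1$, the last set of $L_k$ is the first set of $L'_{k-1}$. Then the concatenations*
$$L_k,\ L'_{k-1}+e\qquad(0\le k\le n)$$
*form a layering $L\circ_eL'$ of $V+e$. Here $e$ is added to every set of $L'_{k-1}$, and $L_n$ and $L'_{-1}$ are empty. If $L$ runs from $\sigma$ to $\mu$ and $L'$ from $\mu$ to $\tau$, then $L\circ_eL'$ runs from $(\sigma,e)$ to $(e,\tau)$.*

*Proof.* The two parts of a layer are joined by an edge in direction $e$. Condition (L1) is clear. Condition (L2) holds within each part, and no set of the second part is contained in a set of the first, because it contains $e$. The ends can be read off from the definition. ∎

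Gluing does not change whether a set is upper or lower.

#### 5.1.2 A Layering Glued to its Reverse

Let $G_n$ be the set of orderings $g$ of $[n]$ for which there is a layering from $(1,\dots,n)$ to $g$. Starting from a single element, Lemma 7 produces only one member of each $G_n$. Reversal produces more.

**Lemma 8.** *The set $G_6$ contains $(6,a,4,b,c,1)$ whenever $\{a,b,c\}=\{2,3,5\}$.*

*Proof.* By inspection, the following is a layering $L$ of $[5]$:
$$\begin{aligned}
L_0&=(1,\emptyset),\\
L_1&=(12,2,23,3,35,5,45,4),\\
L_2&=(123,13,135,15,125,25,245,24,234,34,134,14),\\
L_3&=(1234,124,1245,145,1345,345,2345,235),\\
L_4&=(12345,1235).
\end{aligned}$$
The layers $L_1,\dots,L_4$ end with $4,14,235,1235$. The layers $L_0^*,\dots,L_3^*$ start with the same four sets. These sets are fixed by every permutation $\varphi$ of $\{2,3,5\}$, so Lemma 7 applies to $L$ and the relabeled layering $\varphi(L^*)$.

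The layers of $L$ start with $[1],\dots,[5]$, and those of $L^*$ end with $\emptyset,5,45,345,2345$. Thus $L\circ_6\varphi(L^*)$ runs from $(1,\dots,6)$ to $(6,\varphi(5),4,\varphi(3),\varphi(2),1)$. ∎

#### 5.1.3 Proof of Theorem 4

Let $t$ and $\beta$ be orderings of $[n]$, and let $\gamma_i$ be the position of $t_i$ in $\beta$. If $\gamma\in G_n$, then relabeling by $i\mapsto\beta_i$ gives a layering from $\beta$ to $t$. Hence, by Lemma 7,
$$\beta,\gamma\in G_n\quad\Longrightarrow\quad(n+1,t)\in G_{n+1}.\tag{1}$$

Let $A_n$ consist of the orderings $g$ of $[n]$ with $g_1=n$ that satisfy the following conditions.

| $n$ | Conditions |
|---|---|
| $6$ | $g_3=4,\quad g_6=1$ |
| $7$ | $g_2=1,\quad g_7=6,\quad g_4\ne4$ |
| $8$ | $g_2=6,\quad g_3=7,\quad g_8\ne1$ |
| $9$ | $g_2,g_3,g_4\le5,\quad g_2\ne1,\quad g_9\ne8$ |
| $10$ | $g_2\le7,\quad g_3,g_4\le5$ |
| $11$ | $g_2\ne10,\quad g_4\notin\{8,9\}$ |
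| $\ge12$ | $g_2\ne n-1$ |

Up to relabeling, Theorem 4 says that $A_n\subseteq G_n$ for $n\ge12$. We prove this inclusion for all $n\ge6$ by induction, starting with Lemma 8.

Let $(n+1,t)\in A_{n+1}$. By (1), it suffices to find $\beta\in A_n$ such that $\gamma\in A_n$. In every case $t_1\ne n$, and we take $\beta_1=n$ and $\beta_n=t_1$, which gives $\gamma_1=n$. Entries that are not mentioned are filled in arbitrarily.

- **$n=6$.** Here $t_1=1$, $t_6=6$ and $t_3\in\{2,3,5\}$. Take $\beta_3=4$ and $\beta_4=t_3$. Then $\gamma_3=4$ and $\gamma_6=1$.

- **$n=7$.** Here $t_1=6$, $t_2=7$ and $t_7\ne1$. Take $\beta_2=1$, $\beta_6=t_7$ and $\beta_4\in\{2,3,5\}\setminus\{t_4,t_7\}$. Then $\gamma_2=1$, $\gamma_7=6$ and $\gamma_4\ne4$.

- **$n=8$.** Here $t_1,t_2,t_3\le5$, $t_1\ne1$ and $t_8\ne8$. Take $\beta=(8,6,7,\beta_4,\beta_5,t_2,t_3,t_1)$. Then $\gamma_2=6$, $\gamma_3=7$ and $\gamma_8\ne1$.

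- **$n=9$.** Here $t_1\le7$ and $t_2,t_3\le5$. Take $\{\beta_2,\beta_3\}=\{t_2,t_3\}$ with $\beta_2\ne1$, and take $\beta_4\in[5]\setminus\{t_1,\dots,t_4\}$. If $t_4\ne9$, put $\beta_5=t_4$. Fill the remaining positions so that $\beta_8\ne t_9$. Then $\{\gamma_2,\gamma_3\}=\{2,3\}$, $\gamma_4\in\{1,5\}$ and $\gamma_9\ne8$.

- **$n=10$.** Here $t_3\notin\{8,9\}$. Choose $\beta_3,\beta_4\in[5]-t_1$, with one of them equal to $t_3$ if $t_3\le5$. Put each of $t_3,t_4,t_2$ that has not yet been placed into position $2,5,6$, respectively. If position $2$ is still empty, fill it with a value in $[7]$; at most five of these values have been used. Then $\beta_2\le7$, and $\gamma_2\le6$, $\gamma_3\le4$, $\gamma_4\le5$.

- **$n\ge11$.** Choose $\beta_2\ne n-1$, $\beta_4\notin\{8,9\}$, $\beta_8\ne t_4$, $\beta_9\ne t_4$ and $\beta_{n-1}\ne t_2$. This can be done greedily, since at least nine values are available and each of these five positions excludes at most two. Then $\gamma_2\ne n-1$ and $\gamma_4\notin\{8,9\}$.

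In every case $\beta,\gamma\in A_n$, which completes the induction. ∎

### 5.2 Order-Preserving Paths

We split $Q_n$ into the sets that avoid $n$ and the sets that contain $n$, and construct a layering of $[n-1]$ for each half. The edges $\{[k]+n,[k]\}$ will lead back from the second half to the first.

#### 5.2.1 The Forward Half

The path will visit $[k]$ late, so it must avoid the upper sets above $[k]$. The next lemma places all of these near the start of their layer.

**Lemma 9.** *For every $m\ge15$, there is a layering $X$ of $[m]$ that runs from some ordering to an ordering $\xi=(m,\dots,5,4,a)$, where $a\in\{1,2\}$ and the middle entries are unspecified, and that has the following properties.*

1. *For $14\le j\le m$, the subsets of $[j]$ come first in every layer.*
2. *For $1\le k\le12$, the set $[k]$ is a lower set and is directly followed by $[k]+14$. For $13\le k\le m$, it is the first set of $X_{k-1}$.*
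3. *For $13\le k\le m-2$, the fifth and sixth sets of $X_k$ are $[k]+(k+2)$ and $[k-1]+(k+2)$.*
4. *If $k\ge1$ and $\max\{k+3,15\}\le v\le m$, then $[k]+v$ is a lower set.*

*Proof.* We construct layerings $X^j$ of $[j]$ for $j=14,\dots,m$ and take $X=X^m$. Each $X^j$ will run to an ordering that begins with $j$ and ends with $5,4,a$ for some $a\in\{1,2\}$.

By Theorem 4, there is a layering $F$ of $[13]$ from $(2,3,\dots,13,1)$ to $(1,2,\dots,13)$. There is also a layering $F'$ from $(1,2,\dots,13)$ to an ordering that begins with $13,3$ and ends with $5,4,1$. Put $X^{14}=F\circ_{14}F'$.

Suppose that $X^j$ has been constructed and runs to an ordering $\zeta$ that ends with $5,4,a$. Let $a'=3-a$. Choose three orderings of $[j-1]-a$:

- $\nu$ begins with $4,3$ and ends with $a'$;
- $\lambda$ is increasing, so it begins with $a',3$ and ends with $j-2,j-1$;
- $\omega$ begins with $j-1,3$ and ends with $5,4,a'$.

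Theorem 4 gives layerings
$$B^0\text{ from }\zeta-a\text{ to }(\nu,j),\qquad B^1\text{ from }\nu\text{ to }\lambda,\qquad B^2\text{ from }\lambda\text{ to }\omega .$$
Indeed, the ground sets have at least twelve elements. In each case, the last entry of the first ordering is the first entry of the second. The second ordering has second entry $3$, and the penultimate entry of the first ordering is not $3$.

By Lemma 7, the layering $B=B^0\circ_a(B^1\circ_jB^2)$ of $[j]$ runs from $\zeta$ to $(a,j,\omega)$. Put $X^{j+1}=X^j\circ_{j+1}B$. It runs to $(j+1,a,j,\omega)$, which has the required form.

Property 1 holds because every layer of $X^j$ is an initial part of the corresponding layer of $X$. For $k\le12$, Property 2 describes the edges that join $F$ to $F'$. For $k\ge13$, the layer $X_{k-1}$ starts with the top layer of $F$ if $k=13$, and with the top layer of $X^k$ otherwise. In both cases its first set is $[k]$.

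For Property 3, consider the step $j=k+1$. The layer $X_k$ starts with the top layers of $X^j$, $B^0$ and $B^1$, in this order, and each contributes two sets. The top layer of $B^1$ is $([k]-a,\ [k-1]-a)$. Gluing adds the elements $a$ and $k+2$ to these two sets.

For Property 4, consider the step $j=v-1$, so that $k\le j-2$. We must show that $[k]$ is a lower set of $B$. This holds for $k=1$, because the only upper singleton of $B$ is $\{j\}$. For $k\ge2$, the set $[k]-a=\lambda[k-1]$ is the last set of the layer $B^1_{k-1}$, so $[k]$ is again a lower set of $B$. ∎

#### 5.2.2 The Reverse Half

The second half needs an exit near the end of each layer. We get these exits by reading Lemma 9 backwards.

**Lemma 10.** *Let $m\ge17$, and let $\xi$ be an ordering of $[m]$ as in Lemma 9. There is a layering $Y$ of $[m]$ from $\xi$ to some ordering, together with lower sets $O_k\subset[k]$ in $Y_{k-1}$ for $2\le k\le m-1$, called exits, such that the following hold.*

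1. *For $2\le k\le m-1$, the set $[k]$ lies in a layer with an exit, and it comes after that exit.*
2. *In total, at most $8m+2^{14}$ sets come after the exit of their layer.*

*Proof.* Let $X'$ be the layering of $[m-2]$ given by Lemma 9. Relabel it by $i\mapsto m+1-i$, and let $Y'$ be the reverse of the result. By Lemma 6, $Y'$ is a layering of $\{3,\dots,m\}$ that starts from an ordering $\eta$ with $\eta_1\in\{m-1,m\}$ and $\eta_2=m-3$.

Let $a$ be the last entry of $\xi$, and let $a'=3-a$. Choose an ordering $\mu$ of $\{3,\dots,m\}$ that begins with $4,3$ and ends with $5,\eta_1$. Theorem 4 gives layerings $H$ from $\xi-a$ to $(\mu,a')$ and $H'$ from $\mu$ to $\eta$. Put
$$Y=H\circ_a(H'\circ_{a'}Y').$$
This layering starts from $\xi$.

For $S\subseteq[m-2]$, let $f(S)=[m]\setminus\{m+1-i:i\in S\}$. The map $f$ sends the layer $X'_i$, read backwards, onto a final part of $Y_{m-1-i}$. It reverses inclusion, exchanges upper and lower sets, and satisfies $f([i])=[m-i]$.

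For $1\le i\le m-4$, put $D_i=[i]+\max\{i+2,14\}$. By Properties 2 and 3 of Lemma 9, this is an upper set of $X'_i$. Define
$$O_2=\{a'\},\qquad O_3=\{a,3\},\qquad O_k=f(D_{m-k})\quad(4\le k\le m-1).$$
Then $O_k\subset[k]$ for all $k$, and $O_k$ is a lower set of $Y_{k-1}$ for $k\ge4$. The same is true for $k=2$ and $k=3$, because the only upper singletons of $H$ and $H'$ are $\{m\}$ and $\{4\}$, respectively.

We now prove the first property. Let $3\le k\le m-1$ and $i=m-k$. If $i\le12$, then $[i]$ directly precedes $D_i$ in $X'_i$. If $i\ge13$, then $[i]$ is the first set of $X'_{i-1}$ and precedes $D_{i-1}$. In both cases, $[k]=f([i])$ comes after the exit of its layer. Finally, $[2]$ is the last set of $Y_2$, so it comes after $O_3$.

For the second property, note that exactly four sets precede $D_i$ in its layer if $i\ge13$. For $i\le12$, only subsets of $[14]$ precede $D_i$. This accounts for at most $4m+2^{14}$ sets after the exits $O_k$ with $k\ge4$. The layer $Y_1$ has fewer than $2m$ sets. The sets after $O_3$ come from $H'_1$ and $Y'_0$, so there are also fewer than $2m$ of them. ∎

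#### 5.2.3 Proof of Theorem 1

Let $m=n-1\ge17$. Take $X$ from Lemma 9 and $Y$ from Lemma 10, and form the layering $Z=X\circ_nY$ of $[n]$. For $2\le k\le m-2$, define the *entry*
$$E_k=[k-1]+\max\{k+2,15\}.$$
By Property 4 of Lemma 9, this is a lower set of $X_k$. Let $P_k$ be the subpath of $Z_k$ from $E_k$ to $O_k+n$. We claim that
$$W=\ \emptyset,\ [1],\ \ P_2,\ [2]+n,\ [2],\ \ P_3,\ [3]+n,\ [3],\ \ \dots,\ \ P_{m-2},\ [m-2]+n,\ [m-2]$$
is the required path.

*The sequence $W$ is a path.* Consecutive sets differ in one element, since $O_k\subset[k]$ and $[k]\subset E_{k+1}$. The paths $P_k$ are disjoint and contain no set of size less than two. It remains to check that, for $2\le k\le m-2$, neither $[k]+n$ nor $[k]$ lies on one of them.

For $[k]+n$, this is the first property of Lemma 10. For $[k]$, we use Properties 1 and 2 of Lemma 9. If $k\le12$, then $[k]$ lies in $X_k$ and precedes $E_k$, because $15\in E_k$. If $k\ge13$, then $[k]$ is the first set of $X_{k-1}$ and precedes $E_{k-1}$.

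*The path $W$ is order-preserving.* Every set after $\emptyset,[1]$ has size at least two. Call $P_k,[k]+n,[k]$ the $k$-th group. Its sets have size $k$ or $k+1$, so none of them contains a set from a later group. Within $P_k$, the required condition follows from (L2). We are left to show that no upper set on $P_k$ contains $[k]$.

Such an upper set has the form $[k]+v$. We have already excluded $v=n$, so it would be an upper set of $X_k$. By Property 4 of Lemma 9, this forces $v<\max\{k+3,15\}$. If $k\le12$, then $[k]+v\subseteq[14]$, and this set precedes $E_k$. If $k\ge13$, then $[k]+v$ is the first or the fifth set of $X_k$, whereas $E_k$ is the sixth. In neither case does it lie on $P_k$.

*The path $W$ misses few sets.* Every missed set is of one of three kinds.

- It lies in $Z_0$, $Z_1$, $Z_{n-2}$ or $Z_{n-1}$. These layers contain $4n$ sets.
- It precedes an entry. There are five such sets for each $k\ge13$, and for $k\le12$ they are all subsets of $[15]$. This gives at most $5m+2^{15}$ sets.
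- It follows an exit. By Lemma 10, this gives at most $8m+2^{14}$ sets.

The total is at most $17n+2^{16}$. ∎

### 5.3 $\alpha$-Sequences and Interval Orders

*Proof of Corollary 2.* Let $W$ be the path from Theorem 1. Call a set on $W$ a *peak* if it is directly followed by one of its subsets. Two consecutive sets cannot both be peaks, since $W$ is order-preserving, and the last set is not a peak. So at least half of the sets on $W$ are not peaks. List these in order as $C_0=\emptyset,C_1,\dots,C_h$.

Let $1\le i<j\le h$. If a peak lies between $C_{i-1}$ and $C_i$, then it contains both sets, and $C_j$ comes at least two steps after it. Otherwise $C_{i-1}\subset C_i$. In this case $C_j\not\subseteq C_i$, because $C_i$ is not a peak and $W$ is order-preserving. Either way, $C_j\not\subseteq C_{i-1}\cup C_i$. Therefore
$$\alpha(n)\ge h\ge\tfrac12\bigl(2^n-17n-2^{16}\bigr)-1\ge2^{n-1}-9n-2^{15}.$$
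The upper bound is Theorem 5(a). ∎

*Proof of Corollary 3.* This follows from Corollary 2 and Theorem 5(b). For completeness, we recall the coloring argument behind the latter.

Partition the interval order into antichains $M_1,\dots,M_h$ by repeatedly removing all minimal elements. Let $\rho_i$ be the smallest right endpoint in $M_i$, and let $\rho_0=-\infty$. Then $x\in M_i$ if and only if $\rho_{i-1}<\ell(x)\le\rho_i$.

For $x\in M_i$, let $j\ge i$ be the largest index with $\rho_j\le r(x)$. Every element $y>x$ lies in some $M_l$ with $l>j$. If $l\ge j+3$, then an element of $M_{j+2}$ with right endpoint $\rho_{j+2}$ lies strictly between $x$ and $y$. So all upper covers of $x$ lie in $M_{j+1}\cup M_{j+2}$.

Take an $\alpha$-sequence $C_1,\dots,C_h$ on $[n]$. Put $K_i=C_{h+1-i}$ for $i\le h$ and $K_i=\emptyset$ for $i>h$. Color $x$ with an element of the nonempty set $K_i\setminus(K_{j+1}\cup K_{j+2})$. Its upper covers receive colors from $K_{j+1}\cup K_{j+2}$, so the coloring is proper. ∎

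## 6. Conclusion and Open Problems

The cube has an order-preserving path through all but $O(n)$ of its vertices, and so $\alpha(n)$ is now known up to an additive linear term. Reversal entered the proof twice. It supplied the freedom from which Theorem 4 grows, and it turned the entries of one half of the cube into exits of the other.

The conjecture of Felsner and Trotter itself remains open. For all but a bounded number of levels, our path loses a bounded number of sets when it passes from one layer to the next, and all of these sets lie close to the chain $[1]\subset[2]\subset\cdots$. A complete solution along these lines would have to reinsert them. It would also have to treat the lowest and highest layers, where the intervals involved are too small for Theorem 4.

A natural intermediate goal is $\alpha(n)\ge2^{n-1}$. This would show that $1+\lceil\log_2h\rceil$ colors suffice for every height $h$. It would also be interesting to characterize the pairs of orderings that are joined by a layering, since our two conditions come from the gluing construction.

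## References

[BH09] C. Biró and D. M. Howard. The first three levels of an order preserving Hamiltonian path in the subset lattice. *Order* 26 (2009), 101–107.

[Cha00] M. K. Chari. On discrete Morse functions and combinatorial decompositions. *Discrete Mathematics* 217 (2000), 101–113.

[FT95] S. Felsner and W. T. Trotter. Colorings of diagrams of interval orders and $\alpha$-sequences of sets. *Discrete Mathematics* 144 (1995), 23–31.

[Gre09] P. Gregor. Perfect matchings extending on subcubes to Hamiltonian cycles of hypercubes. *Discrete Mathematics* 309 (2009), 1711–1713.

[Lau26] R. Lauff. The face lattice of any simplicial polytope is Hamiltonian. arXiv preprint, September 2026.

[Müt23] T. Mütze. Combinatorial Gray codes—an updated survey. *Electronic Journal of Combinatorics* 30 (2023), DS26.

[SW95] C. D. Savage and P. Winkler. Monotone Gray codes and the middle levels problem. *Journal of Combinatorial Theory, Series A* 70 (1995), 230–248.
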